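\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\parskip \medskipamount
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\Capa}{\mathrm{Cap}}

\title{Large deviations, covering and disconnection for Branching Interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large deviations of Branching Interlacements on $\Z^d$, $d\ge 5$. The occupation field at scale $N$ is shown to satisfy a large deviation principle with speed $N^{d-4}$ and rate function proportional to $\int(\Delta\rho)^2/\rho$. We then find the exact exponential cost of covering a large convex body, either by the interlacement or by a single critical branching random walk. The lower tail of the cover level departs from the Gumbel law at the fraction $4/d$ of its typical value. Finally we bound the probability of disconnecting such a body, from above and from below, by one variational formula evaluated at two percolation thresholds, both positive and finite.
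\newline
MSC 2020 \emph{subject classifications.} 60F10, 60J80, 60K35.
\end{abstract}

\section{Introduction}

Branching Interlacements were constructed by Zhu~\cite{Zhu18} as the local limit of tree-indexed random walks on a torus. They form a Poisson cloud of infinite spatial trees in $\Z^d$, $d\ge5$, and are to critical branching random walks what Sznitman's Random Interlacements~\cite{Sz10} are to the simple random walk. The connectivity of the occupied set $\cI^u$ at level $u$ is studied in~\cite{PZ,Van}. Schapira~\cite{Sch} proved that the vacant set $\cV^u=\Z^d\setminus\cI^u$ has a percolation threshold $u_*\in(0,\infty)$, and that the cover level of a large set has Gumbel fluctuations.

Much of the interest of Random Interlacements comes from their role in rare events. The large deviations of their occupation field were found by Li and Sznitman~\cite{LS15}. The probability that they, or a single walk, disconnect a macroscopic body was bounded from below in~\cite{LS14,Li17} and from above in~\cite{Sz17,NS}, in terms of thresholds which were later shown to coincide~\cite{DGRST}. For critical branching random walks, the tail estimates on local times of~\cite{AHJ,AS,ASS} hold up to constants in the exponent. Our aim is to develop the corresponding theory for Branching Interlacements, with explicit constants.

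Throughout, $d\ge5$, the jumps are those of the simple random walk, and the offspring law $\mu$ has mean one, variance $\sigma^2>0$ and a finite exponential moment. We write $\cR$ for the range of one branching random walk started at the origin, and $b=\mathrm{BCap}(\{0\})$, so that $\PP(0\in\cV^u)=e^{-bu}$. Let $\ell^u(x)$ be the number of vertices located at $x$ among all the trees present at level $u$.

For $u\ge0$ and a Radon measure $\rho$ on $\R^d$, set
\begin{equation}\label{rate}
I_u(\rho)=\frac1{8d^2\sigma^2}\int_{\R^d}\frac{(\Delta\rho)^2}{\rho}\,dx
\end{equation}
if $\rho$ and its distributional Laplacian are locally integrable functions, and the average of $\rho$ over the centered ball of radius $R$ tends to $u$ as $R\to\infty$. Here $0/0=0$. In all other cases set $I_u(\rho)=\infty$.

\begin{thm}\label{thm.ldp}
For every $u>0$, the measures $N^{-d}\sum_x\ell^u(x)\delta_{x/N}$ satisfy a large deviation principle in the vague topology, with speed $N^{d-4}$ and good rate function $I_u$.
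\end{thm}

For Random Interlacements the rate is the Dirichlet energy of $\sqrt\rho-\sqrt u$, see~\cite{LS15}. The functional~\eqref{rate} involves two derivatives instead of one. It is an elliptic counterpart of the rate in the Schilder theorem for super-Brownian motion~\cite{FGK}.

Now fix a compact convex set $K\subset\R^d$ with $0$ in its interior, and put $K_N=NK\cap\Z^d$. Our other results are expressed through the obstacle problem
\begin{equation}\label{defJ}
J(u,v)=\inf\{I_u(\rho):\ \Delta\rho\le0,\ \rho\ge v\text{ a.e. on }K\},\qquad \mathcal C(K)=J(0,1).
\end{equation}
The function $J$ is finite, convex and homogeneous of degree one, and it is positive exactly when $v>u$, see Section~\ref{sec.profiles}. Let $M(K_N)=\inf\{u:K_N\subset\cI^u\}$ be the cover level.

\begin{thm}\label{thm.cover}
\begin{enumerate}
\item For every $u>0$,
$$\lim_{N\to\infty}\frac{\log\PP(K_N\subset\cI^u)}{N^{d-4}\log N}=\lim_{N\to\infty}\frac{\log\PP(K_N\subset\cR)}{N^{d-4}\log N}=-\frac{4\,\mathcal C(K)}{b}.$$
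\item For $0<\gamma<4/d$,
$$\lim_{N\to\infty}\frac{\log\PP\big(bM(K_N)\le\gamma\log|K_N|\big)}{N^{d-4}\log N}=-\frac{J(\gamma d,4)}{b}.$$
\item For $4/d\le\gamma<1$, one has $\PP\big(bM(K_N)\le\gamma\log|K_N|\big)=\exp\big(-|K_N|^{1-\gamma+o(1)}\big)$.
\end{enumerate}
\end{thm}

Extrapolating the Gumbel law of~\cite{Sch} would give the third estimate for all $\gamma\in(0,1)$. This prediction is thus correct down to $\gamma=4/d$ and fails below, where it is cheaper to raise the occupation field on a macroscopic region. The mechanism is akin to the entropic repulsion of Gaussian fields~\cite{BDZ,Kurt}. For lower deviations of cover times without branching, see~\cite{GdH,LSX}.

We turn to disconnection, for which two thresholds are needed. Call a function of $L$ \emph{negligible} if it is $O(L^{-k})$ for every $k$. Let $u_{**}$ be the infimum of the levels $v$ for which the probability that $0$ is connected to distance $L$ in $\cV^v$ is negligible. Next let $\Lambda(x,L)=(x+[-L,L]^d)\cap\Z^d$. Given $\delta>0$, say that a pair of sets $(V,V')$, with $V\supset V'$, is \emph{$L$-good at $x$} if
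\begin{itemize}
\item $V'\cap\Lambda(x,L)$ has a connected component with at least $\delta L^d$ points, and
\item all components of $V'\cap\Lambda(x,2L)$ with at least $\delta L^d$ points are connected to each other in $V\cap\Lambda(x,4L)$.
\end{itemize}
Let $\overline u$ be the supremum of the levels $v$ for which there is $\delta>0$ such that, for all $0\le t<t'\le v$, the probability that $(\cV^t,\cV^{t'})$ is not $L$-good at $0$ is negligible. This is a variant of the strong percolation threshold of~\cite{Sz17,DGRST}, in which components are measured by their volume.

Fix $\Gamma>\max_{x\in K}\|x\|$. Let $\mathcal D_N$ be the collection of subsets of $\Z^d$ which meet every nearest neighbor path from $K_N$ to $\{x:\|x\|>\Gamma N\}$.

\begin{thm}\label{thm.disc}
One has $0<\overline u\le u_*\le u_{**}<\infty$. Moreover, for every $u>0$, as $N\to\infty$,
$$J(u,\overline u)-o(1)\le-\frac{\log\PP(\cI^u\in\mathcal D_N)}{N^{d-4}}\le J(u,u_{**})+o(1),$$
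and
$$\overline u\,\mathcal C(K)-o(1)\le-\frac{\log\PP(\cR\in\mathcal D_N)}{N^{d-4}}\le u_{**}\,\mathcal C(K)+o(1).$$
\end{thm}

In particular the cost of disconnection has exact order $N^{d-4}$ for a single branching random walk, and for the interlacement when $u<\overline u$. The constants agree if $\overline u=u_{**}$. We expect this equality, in view of~\cite{DGRST}, but we do not prove it.

Two ideas drive the proofs. The first one deals with the lack of a Markov property. We cut the trees into excursions around a small ball. The decoupling of~\cite{PT} rests on a pointwise comparison of the laws of excursions with different starting points, and here such a comparison is obstructed by branching far from the ball. We show instead, by stopping at the first relevant branch point, that these laws are close in $L^{1+1/d}$. This is enough to bound the probability of rare events in many balls by a product, without any sprinkling.

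The second idea replaces the solidification estimates of~\cite{NS}. A budget of order $N^{d-4}$ can only disturb the local occupation averages on a set whose Newtonian capacity is small compared with $N^{d-2}$. An independent simple random walk typically avoids such a set. If the macroscopic profile is too cheap, this walk escapes from $K_N$ through a region of low occupation, and a vacant path can follow it.

Section~\ref{sec.prel} contains preliminary estimates, and Theorem~\ref{thm.ldp} is proved in Section~\ref{sec.ldp}. Excursions are studied in Section~\ref{sec.exc}. Section~\ref{sec.gen} gives general upper and lower bounds, from which Theorems~\ref{thm.cover} and~\ref{thm.disc} are deduced in Sections~\ref{sec.cover} and~\ref{sec.disc}.

\section{Preliminaries}\label{sec.prel}

\subsection{Some notation}

We let $B(x,r)$ be the closed Euclidean ball, in $\Z^d$ or in $\R^d$ according to the context, and $\partial B(x,r)$ its inner boundary in $\Z^d$. The transition kernel of the simple random walk is $P$, its Green's function is $g$, and $\Capa$ is the Newtonian capacity. We refer to~\cite{LL} for their basic properties. We shall use
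\begin{equation}\label{3G}
g(x-y)g(y-z)\le Cg(x-z)\big(g(x-y)+g(y-z)\big),\qquad g*g(x)\le C(1+\|x\|)^{4-d}.
\end{equation}
On $\R^d$, $Ga$ denotes the Newtonian potential of $a$, normalized by $-\frac1{2d}\Delta Ga=a$.

Fix a smooth radial probability density $\chi$, supported in $B(0,1/2)$ and positive on $B(0,1/4)$, and let $\chi_R=R^{-d}\chi(\cdot/R)$. By Newton's theorem, $\Psi=G(\chi-\chi_2)$ is smooth and supported in $B(0,1)$. The local averages of an occupation field $\ell$ are
$$\overline\ell_R(x)=\sum_y\chi_R(y-x)\ell(y).$$
The generating function of $\mu$ is $f$. A vertex $v$ of a tree has position $X_v$ and $\xi_v$ children. Unless stated otherwise, constants may depend on the parameters which are fixed before the scale tends to infinity.

\subsection{Poisson forests}

We use the construction of the interlacement in~\cite{Zhu18} and~\cite[Section 2]{Sch}, based on the walk indexed by the infinite invariant tree $\mathcal T$. In that construction a Poisson number of trees, with mean $bt$, visit the origin at level $t$, and each of them contains an independent branching random walk started there. Hence for every increasing collection $A$ of subsets of $\Z^d$,
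\begin{equation}\label{onetree}
\PP(\cI^t\in A)\ge(1-e^{-bt})\,\PP(\cR\in A).
\end{equation}

It is convenient to work with finite trees. An \emph{$R$-source} is a finitely supported function $\iota\ge0$ such that $g\iota\le1$ on $\Z^d$, and $\iota=0$, $g\iota=1$ on $B(0,R)$. An example is the equilibrium measure $e_\Lambda$ of a large ball $\Lambda$. The \emph{forest} at level $t$ consists of independent branching random walks, a Poisson number with mean $t\iota(z)$ starting from each $z$. The levels are coupled as usual, by giving the trees labels in $[0,\infty)$.

\begin{lem}\label{lem.forest}
Let $A\subset\Z^d$ be finite and $T>0$. As $\Lambda\uparrow\Z^d$, the law of $(\ell^t|_A)_{t\le T}$ for the forest with source $e_\Lambda$ converges in total variation to its law for the interlacement.
\end{lem}
\begin{proof}
It suffices to compare the Poisson intensities. Let $F$ be a function of the occupation field $\ell|_A$ of one tree, with $|F|\le1$ and $F(0)=0$, and put $\widetilde F=F/\sum_{x\in A}\ell(x)$. By the shift invariance of $\mathcal T$, the integral of $F$ against the interlacement intensity is $\sum_{x\in A}\EE[\widetilde F(\mathcal T^x)]$, where $\mathcal T^x$ is the walk indexed by $\mathcal T$ started at $x$.

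Let $(Z_n)$ be the walk along the spine, and let $\mathcal T^x_n$ consist of the spine up to its $n$-th vertex together with the finite trees attached to that part. By the many-to-one formula, a branching random walk seen from one of its vertices of generation $n$ is described by $\mathcal T^x_n$. So the integral of $F$ against the forest intensity is
$$\sum_{x\in A}\sum_{n\ge0}\EE\big[e_\Lambda(Z_n)\widetilde F(\mathcal T_n^x)\big]=\sum_{x\in A}\EE\big[\widetilde F(\mathcal T^x_{n_\Lambda})\big],$$
where $n_\Lambda$ is the time of the last visit of $Z$ to $\Lambda$. As $\mathcal T^x$ has finitely many vertices in $A$, this converges uniformly in $F$.
\end{proof}

Estimates on forests will always be uniform over $R$-sources such that $B(0,R)$ contains all the sites under consideration. By Lemma~\ref{lem.forest} they also hold for the interlacement, and we use the same notation in both cases.

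\subsection{Exponential moments}

\begin{lem}\label{lem.mart}
For $\varphi$ finitely supported and small enough, let $V_\varphi=\varphi-\log f(Pe^\varphi)$. Then $\EE\exp\langle V_\varphi,\ell^t\rangle\le1$ for all $t$. If $\varphi=sR^{-2}\psi(\cdot/R)$, with $\psi\in C_c^\infty(\R^d)$ and $|s|\le1$, then uniformly on $\Z^d$,
\begin{equation}\label{taylor}
V_\varphi=R^{-4}\Big(-\frac s{2d}\Delta\psi-\frac{\sigma^2s^2}2\psi^2\Big)(\cdot/R)+O(|s|R^{-5}),
\end{equation}
and $V_\varphi$ vanishes at distance more than one from the support of $\varphi$.
\end{lem}
\begin{proof}
For one tree, $\exp(\sum_{|v|<n}V_\varphi(X_v)+\sum_{|v|=n}\varphi(X_v))$ is a martingale. It starts from one, because $\varphi$ vanishes on the source, and Fatou's lemma gives the first claim. The second follows from $\log f(e^s)=s+\sigma^2s^2/2+O(s^3)$.
\end{proof}

Given a small function $\beta$ on $\Z^d$, the \emph{$\beta$-tilted} branching random walk uses at site $x$ the offspring law $\mu_x(k)=e^{\theta_xk}\mu(k)/f(e^{\theta_x})$ with mean $1+\beta(x)$. Its Green's function is $g_\beta=\sum_n((1+\beta)P)^n$.

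\begin{lem}\label{lem.conc}
Fix $\Theta\ge1$. Let $\beta,y_0,y_1$ be supported in $B(z,R)$, with $|\beta|,|y_1|\le\Theta R^{-2}$, $|y_0|\le\Theta R^{-4}$ and $g_\beta\le\Theta g$. Set
$$Y=\sum_v\big\{y_0(X_v)+y_1(X_v)(\xi_v-1-\beta(X_v))\big\},\qquad w(x)=R^{-2}\Big(1+\frac{\|x-z\|}R\Big)^{2-d}.$$
For $R\ge C$ and $|s|\le c$, one $\beta$-tilted tree started at $x$ satisfies
\begin{equation}\label{mgf}
|\EE_xY|\le Cw(x),\qquad\EE_xe^{sY}\le1+s\EE_xY+Cs^2w(x).
\end{equation}
For the $\beta$-tilted forest at level $t$, and all $s>0$,
\begin{equation}\label{conc}
\PP\big(|Y-\EE Y|\ge sR^{d-4}\big)\le2\exp\big(-cR^{d-4}\min(s,s^2/t)\big).
\end{equation}
\end{lem}
\begin{proof}
The tree is finite, since only finitely many of its vertices are tilted. As $d>4$, one has $g(w^2)\le Cw$. Also $|y_0|\le Cw^2$, $|y_1|\le Cw$ and $\EE_xY=g_\beta y_0(x)$, which gives the first bound.

Let $h=sg_\beta y_0+As^2g_\beta(w^2)$. If $A|s|\le1$, then $|h|+|Ph|\le C|s|w$ with $C$ independent of $A$. The exponential moment of $\mu$ then gives, for a vertex at $x$,
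$$\EE\Big[e^{s(y_0(x)+y_1(x)(\xi-1-\beta(x)))}(1+Ph(x))^\xi\Big]\le1+sy_0(x)+(1+\beta(x))Ph(x)+C's^2w(x)^2,$$
with $C'$ independent of $A$. For $A=C'$ the right side equals $1+h(x)$. Exploring the tree generation by generation thus produces a supermartingale, and $\EE_xe^{sY}\le1+h(x)$. This proves~\eqref{mgf}.

Finally $w\le CR^{d-4}g(\cdot-z)$ and $g\iota\le1$. So the forest satisfies $\log\EE e^{s(Y-\EE Y)}\le Cts^2R^{d-4}$ for $|s|\le c$, and~\eqref{conc} follows.
\end{proof}

\subsection{Profiles of finite cost}\label{sec.profiles}

If $I_u(\rho)<\infty$ and $a=-\frac1{2d}\Delta\rho$, then $I_u(\rho)=\frac1{2\sigma^2}\int a^2/\rho$. The function $(a,\rho)\mapsto a^2/\rho$ is convex and homogeneous, and these properties pass to $J$.

\begin{lem}\label{lem.profile}
If $I_u(\rho)<\infty$, then $\int|a(x)|(1+\|x\|)^{2-d}dx<\infty$ and $\rho=u+Ga$. Moreover, for all $R>0$,
\begin{equation}\label{apriori}
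(\rho*\chi_R-u)_+^2\le CI_u(\rho)R^{4-d}\,\rho*\chi_R.
\end{equation}
\end{lem}
\begin{proof}
The averages of $\rho$ over large balls are bounded and $2d-4>d$. Hence $\int\rho\,(1+\|x\|)^{4-2d}<\infty$, and Cauchy--Schwarz gives the first claim. The averages of $Ga$ over large balls with a given center then tend to zero, so the harmonic function $\rho-Ga$ equals $u$.

Next $\rho*\chi_R-\rho*\chi_{2R}=R^{2-d}a*\Psi(\cdot/R)$, which by Cauchy--Schwarz is at most $C(I_u(\rho)R^{4-d}\rho*\chi_{8R})^{1/2}$. Summing over dyadic scales, the finite quantity $m=\sup_{k\ge0}\rho*\chi_{2^kR}(x)$ satisfies $m-u\le C(I_u(\rho)R^{4-d}m)^{1/2}$. This implies~\eqref{apriori}, because $(m-u)_+^2/m$ is nondecreasing in $m$.
\end{proof}

Taking $R$ small in~\eqref{apriori} shows that $J(u,v)>0$ for $v>u$. Taking for $a$ a multiple of $\chi$ shows that $J$ is finite. In particular $J(u,\cdot)$ is continuous on $(0,\infty)$.

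We call $\rho=u+Ga$ \emph{regular} if $u>0$, $a\in C_c^\infty(\R^d)$ and $\rho>0$ everywhere.

\begin{lem}\label{lem.approx}
\begin{enumerate}
\item If $u>0$ and $I_u(\rho)<\infty$, then $\rho$ is a vague limit of regular profiles $\rho_k$ with $\limsup I_u(\rho_k)\le I_u(\rho)$.
\item If $u>0$, the infimum in~\eqref{defJ} may be restricted to regular profiles with $\rho>v$ on $K$.
\item For all $v,\varepsilon>0$ and all large $\Gamma'$, there is a regular profile $\rho=u'+Ga$, with $a\ge0$ supported in $B(0,\Gamma')$, such that $\rho>v$ on $K$, $I_{u'}(\rho)\le J(0,v)+\varepsilon$ and $u'\,(\Gamma')^{d-4}\le\varepsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
1. By~\eqref{apriori}, $\rho*\chi_\varepsilon$ is bounded, so that $a*\chi_\varepsilon\in L^2$. Replace $\rho$ by $(1-\varepsilon)\rho*\chi_\varepsilon*\chi_\varepsilon+\varepsilon u$, which does not increase $I_u$. Now $\rho$ is bounded away from zero, and $a$ is smooth, square integrable and vanishes at infinity. The kernel of $G$ belongs to $L^1+L^2$. So for smooth cutoffs $\zeta\uparrow1$, $G(a\zeta)$ converges uniformly to $Ga$, and the costs converge.

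2. Start from an almost optimal profile. Dilate it slightly, so that $\rho\ge v$ a.e. on a neighborhood of $K$, and add to it a small multiple of $G\chi$. This changes the cost as little as we wish. Then proceed as in the first part, which preserves the sign of $a$.

3. Let $\rho_0=Ga_0$ be almost optimal, and modified as at the beginning of the second part. Average $x\mapsto\rho_0(Ax)$ over a small neighborhood of the identity in the group of rotations and dilations, with respect to Haar measure, and convolve with $\chi_s$ for a small $s$. By convexity the result $\rho_1=Ga_1$ is still almost optimal. It is larger than $v$ on $K$, and
$$a_1(x)\le C\|x\|^{-d}\int_{\|x\|/2\le\|y\|\le2\|x\|}a_0(y)\,dy\qquad\text{for }\|x\|\ge1.$$
Let $\zeta$ be a smooth cutoff, equal to one on $B(0,\Gamma'/2)$ and supported in $B(0,\Gamma')$. The potential of a nonnegative radial function is largest at the origin. Hence
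\begin{align*}
\sup G\big(a_1(1-\zeta)\big)&\le C\int_{\|y\|\ge\Gamma'/4}a_0\|y\|^{2-d}\\
&\le C\Big(\int_{\|y\|\ge\Gamma'/4}\frac{a_0^2}{\rho_0}\Big)^{1/2}\Big(\int_{\|y\|\ge\Gamma'/4}\rho_0\|y\|^{4-2d}\Big)^{1/2}.
\end{align*}
By~\eqref{apriori}, $\int_{B(0,R)}\rho_0\le CR^4$, so the right side is $o((\Gamma')^{4-d})$. Take $u'=\varepsilon(\Gamma')^{4-d}$ and $a=a_1\zeta$. For large $\Gamma'$ we get $u'+Ga\ge\rho_1$ and $0\le a\le a_1$, which concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm.ldp}}\label{sec.ldp}

To treat covering and disconnection together, we allow the level to grow. From now on $\lambda$ stands for either $1$ or $\log N$, the levels $u_N$ satisfy $u_N/\lambda\to u\ge0$, and
$$\ell=\ell^{u_N},\qquad\rho_N=\frac1{\lambda N^d}\sum_x\ell(x)\delta_{x/N},\qquad s_N=\lambda N^{d-4}.$$

\begin{prop}\label{prop.upper}
The sequence $(\rho_N)$ is exponentially tight at speed $s_N$, and for every $\rho$,
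$$\inf_U\limsup_{N\to\infty}s_N^{-1}\log\PP(\rho_N\in U)\le-I_u(\rho),$$
where $U$ ranges over the neighborhoods of $\rho$.
\end{prop}
\begin{proof}
Exponential tightness follows from~\eqref{conc}, applied with $\beta=0$ to the total mass of balls. Suppose that the averages of $\rho$ do not tend to $u$. Then for some $c>0$ and arbitrarily large $R$, there is a continuous $\psi$, with values in $[0,1]$ and supported in $B(0,2R)$, such that $|\int\psi\,d\rho-u\int\psi|>cR^d$. By~\eqref{conc}, the neighborhood defined by this inequality has probability at most $2\exp(-c'R^{d-4}s_N)$, with $c'$ independent of $R$. So the infimum is $-\infty$.

In all cases, Lemma~\ref{lem.mart} with $R=N$ and Markov's inequality bound the infimum by
$$-\sup_{\psi\in C_c^\infty}\int\Big(-\frac{\Delta\psi}{2d}-\frac{\sigma^2}2\psi^2\Big)\,d\rho.$$
If this supremum is finite, the Riesz representation theorem gives $-\frac1{2d}\Delta\rho=\beta\rho$ for some $\beta\in L^2(\rho)$, and the supremum equals $\frac1{2\sigma^2}\int\beta^2d\rho$. Since $\Delta\rho$ is then a measure, $\rho$ is a locally integrable function, and we recover~\eqref{rate}.
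\end{proof}

For the lower bound, let $\rho=u+Ga$ be regular. Define on $\Z^d$
$$a_N=\lambda N^{-2}a(\cdot/N),\qquad h=u_N+ga_N,\qquad\beta=\frac{a_N}{Ph},$$
and let $\QQ_N$ be the law of the $\beta$-tilted forest at level $u_N$. The asymptotics of $g$ show that $h/\lambda-\rho(\cdot/N)\to0$ uniformly, so $|\beta|\le CN^{-2}$.

\begin{prop}\label{prop.tilt}
One has $g_\beta\le Cg$, and $\EE_{\QQ_N}\ell(x)=\lambda(\rho(x/N)+o(1))$ uniformly on the set $\{g\iota=1\}$. If events $A_N$ satisfy $\QQ_N(A_N)\ge e^{-o(s_N)}$, then $\PP(A_N)\ge e^{-(I_u(\rho)+o(1))s_N}$.
\end{prop}
\begin{proof}
We have $(1+\beta)Ph=h$. The $h$-transform of $(1+\beta)P$ is the random walk with conductances $h(x)h(y)$ on the edges of $\Z^d$. These are uniformly elliptic, so the Green's function of this walk is at most $Cg$, by~\cite{Del}. The same is then true of $g_\beta$.

The mean occupation field solves $m=u_N\iota+P((1+\beta)m)$ and vanishes at infinity. So does $u_Ng\iota+gPa_N$. Their difference, multiplied by $(1+\beta)/h$, is harmonic for the $h$-transform, and is therefore zero. Thus $m=Ph$ wherever $g\iota=1$.

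Finally $Y=\log(d\QQ_N/d\PP)=\sum_v\{\theta_{X_v}\xi_v-\log f(e^{\theta_{X_v}})\}$ has the form considered in Lemma~\ref{lem.conc}, with $y_1(x)=\theta_x$ and $y_0=\beta^2/(2\sigma^2)+O(|\beta|^3)$. Hence $\EE_{\QQ_N}Y=(I_u(\rho)+o(1))s_N$. By~\eqref{conc}, $Y$ exceeds its mean by $\varepsilon s_N$ with $\QQ_N$-probability at most $2e^{-cs_N}$, for some $c=c(\varepsilon)>0$. It remains to write $\PP(A_N)=\EE_{\QQ_N}[e^{-Y}\mathbf 1_{A_N}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ldp}]
If $\rho$ is regular, Proposition~\ref{prop.tilt} and~\eqref{conc} show that $\rho_N\to\rho$ in $\QQ_N$-probability. Thus $\PP(\rho_N\in U)\ge e^{-(I_u(\rho)+o(1))s_N}$ for every neighborhood $U$ of $\rho$. Lemma~\ref{lem.approx} extends this to all $\rho$. Together with Proposition~\ref{prop.upper}, this proves the theorem, see~\cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}.
\end{proof}

\section{Excursions}\label{sec.exc}

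Fix $z\in\Z^d$ and a large $r$. Let $D=B(z,2r)$, and let $g_D$ be the Green's function of the walk killed outside $D$. The estimates of~\cite[Chapter 6]{LL} and the mean value property provide a number $\kappa\asymp r^{2-d}$ such that, uniformly in $y\in\partial B(z,r)$,
\begin{equation}\label{green}
\begin{aligned}
&g_D(y,x)\ge cg(y-x)&&\text{for }\|x-z\|\le7r/4,\\
&g_D(y,x)=\kappa\big(1+O((1+\|x-z\|)/r)\big)&&\text{for }\|x-z\|\le r/2,\\
&\textstyle\sum_x\chi_r(x-z)g_D(y,x)=\kappa(1+o(1)).
\end{aligned}
\end{equation}

A vertex of the forest is an \emph{entrance} if it lies in $B(z,r)$ and its ancestral line has made no earlier visit to $B(z,r)$ since it was last outside $D$. Its \emph{excursion} is the tree of its descendants, each line being stopped when it leaves $D$. Every vertex in $B(z,r)$ belongs to exactly one excursion. We order the excursions by the labels of their trees, and within a tree by the depth-first order of their entrances. We extend this finite list by independent fictitious excursions from a fixed point of $\partial B(z,r)$.

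The forest can be explored by always treating the first available vertex in this order: we reveal its whole excursion if it is an entrance, and its children otherwise. This shows that the sequence of excursions is \emph{admissible}, in the following sense. It is adapted to a filtration $(\mathcal F_i)$, and given $\mathcal F_{i-1}$, its $i$-th term is a branching random walk stopped outside $D$, started from an $\mathcal F_{i-1}$-measurable point of $\partial B(z,r)$. All the estimates below are uniform over admissible sequences.

\begin{lem}\label{lem.product}
Let $z_1,\dots,z_m$ be at mutual distances at least $5r$. For each $j$, let $A_j$ be an event for the first $n$ excursions around $z_j$, whose probability is at most $p$ for every admissible sequence. Then in the forest $\PP(A_1\cap\dots\cap A_m)\le p^m$.
\end{lem}
\begin{proof}
For a given $j$, put $F_n=\mathbf 1_{A_j}$ and $F_i(E_1,\dots,E_i)=\max_y\EE[F_{i+1}(E_1,\dots,E_i,E^y)]$, where the expectation is over an excursion $E^y$ from $y\in\partial B(z_j,r)$. Choosing a maximizer at each step defines an admissible sequence, so $F_0\le p$.

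Now run the exploration for all the centers at once, and reveal the fictitious excursions at the end. The balls $B(z_j,2r)$ are disjoint, so each step reveals at most one excursion. The product over $j$ of the current values of these functions is therefore a bounded supermartingale. It starts below $p^m$ and ends at the indicator of $\bigcap A_j$.
\end{proof}

Let $W_n$ be the sum of $\chi_r(X_v-z)$ over the vertices of the first $n$ excursions. When $n$ is the number of excursions actually made by the forest, $W_n=\overline\ell_r(z)$.

\begin{lem}\label{lem.clock}
Fix $T,\eta>0$. For $r$ large, and any $\lambda\ge1$,
$$\PP\Big(\max_{n\le T\lambda/\kappa}|W_n-\kappa n|>\eta\lambda\Big)\le e^{-cr}.$$
The same holds for $\beta$-tilted excursions, if $0\le\beta\le o(r^{-2})$ on $D$.
\end{lem}
\begin{proof}
We may take $\beta=0$ outside $D$. By~\eqref{3G}, $g\beta Pg\le o(1)g$. So $g_\beta\le2g$, and the tilt changes $g_D$ by at most $o(1)g$. By~\eqref{green}, the increments of $W$ have conditional mean $\kappa(1+o(1))$.

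The variable $Y=r^{d-4}(W_i-W_{i-1})$ is nonnegative, and at most the corresponding sum over an unstopped tree. By~\eqref{mgf}, $\EE[e^{s_0Y}-1\mid\mathcal F_{i-1}]\le Cr^{-2}$ for some $s_0>0$. Consequently
$$\EE[e^{sY}\mid\mathcal F_{i-1}]\le\exp\big(s\EE[Y\mid\mathcal F_{i-1}]+Cs^2r^{-2}\big)\qquad\text{for }|s|\le s_0.$$
There are at most $C\lambda r^{d-2}$ increments, so Doob's inequality gives the bound $2\exp(-c\lambda r^{d-4})$.
\end{proof}

Let $n(t)$ be the number of excursions made by the forest at level $t$. By Lemma~\ref{lem.clock} and~\eqref{conc}, for fixed $t\ge0$ and $\eta>0$, and $r$ large,
\begin{equation}\label{count}
\PP(|\kappa n(t)-t|>\eta)\le e^{-cr}.
\end{equation}

We come to the main estimate of this section. The \emph{trace} of an excursion is the set of points that it visits in the ball $B=B(z,r^{1/(5d)})$.

\begin{prop}\label{prop.compare}
Fix $T>0$, and let $n\le T/\kappa$. Let $\PP_1$ and $\PP_2$ be the laws of the first $n$ traces for two admissible sequences. Their total variation distance tends to zero as $r\to\infty$, and for $r$ large and every event $A$,
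$$\PP_1(A)\le2\,\PP_2(A)^{1/(d+1)}.$$
Moreover, an excursion from any point of $\partial B(z,r)$ visits $z$ with probability $(b+o(1))\kappa$.
\end{prop}
\begin{proof}
Take $z=0$, and note that $|B|\le Cr^{1/5}$. Let $\nu_x$ be the law of the trace of a tree started at $x$ and stopped outside $D$. Let $\tau_x$ be its restriction to nonempty sets, and $p(x)$ the mass of $\tau_x$. A first moment bound gives $p(x)\le Cr^{1/5}g(x)$.

\emph{Step 1: the first relevant branch point.} Put $k(x)=f'(1-Pp(x))$ for $x\in D\setminus B$, and $k=0$ on $B$. For $x\in D\setminus B$, the event that exactly one child has a descendant in $B$ contributes $k(x)(P\tau)_x$ to $\tau_x$. Thus $\omega_x=\tau_x-k(x)(P\tau)_x$ is a nonnegative measure for every $x\in D$. Its mass $|\omega_x|$ is at most $\sigma^2Pp(x)^2$ outside $B$, and at most one in $B$. Hence, on $D$,
\begin{equation}\label{komega}
1-k(x)\le Cr^{1/5}g(x),\qquad|\omega_x|\le Cr^{2/5}g(x)^2.
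\end{equation}
Let $g^k=\sum_j(kP)^j$ be the Green's function of the walk which is killed outside $D$, and survives a departure from $x$ with probability $k(x)$. Iterating the definition of $\omega$ gives
\begin{equation}\label{mixture}
\tau_y=\sum_{x\in D}g^k(y,x)\,\omega_x.
\end{equation}
The starting point $y$ now appears only in the weights.

\emph{Step 2: comparison of the weights.} Let $y,y'\in\partial B(0,r)$. By the resolvent identity, \eqref{komega} and~\eqref{3G}, for $\|x\|\ge\sqrt r$,
$$0\le g_D(y,x)-g^k(y,x)\le\sum_{x'\in D}g(y-x')(1-k(x'))g(x'-x)\le Cr^{-3/10}g(y-x).$$
Together with~\eqref{green}, this gives the first line below for $\sqrt r\le\|x\|\le\sqrt r+1$, and the second one for $\sqrt r\le\|x\|\le7r/4$:
\begin{equation}\label{weights}
\begin{aligned}
g^k(y,x)&=(1+O(r^{-3/10}))\,g^k(y',x)&&\text{for }\|x\|\le\sqrt r+1,\\
g^k(y,x)&\le C\kappa^{-1}g(y-x)\,g^k(y',x)&&\text{for }x\in D.
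\end{aligned}
\end{equation}
Away from $y$ and $y'$, both $g^k(y,\cdot)$ and $g^k(y',\cdot)$ solve $H=P(kH)$ in $D$, and they vanish outside $D$. The maximum principle for this equation extends~\eqref{weights} to $\|x\|<\sqrt r$ and to $\|x\|>7r/4$.

\emph{Step 3: one excursion.} Let $q=1+1/d$ and $\Phi(t)=t^q-1-q(t-1)\ge0$. The function $(s,t)\mapsto t\Phi(s/t)$ is convex and homogeneous, hence subadditive. By~\eqref{mixture},
$$\int\Big(\frac{d\nu_y}{d\nu_{y'}}\Big)^qd\nu_{y'}-1\le C(p(y)-p(y'))^2+\sum_{x\in D}|\omega_x|\,g^k(y',x)\,\Phi\Big(\frac{g^k(y,x)}{g^k(y',x)}\Big),$$
where terms with zero weights are omitted. The first term comes from the empty trace and is at most $Cr^{2/5}\kappa^2$. By~\eqref{komega} and~\eqref{weights}, the points with $\|x\|<\sqrt r$ contribute at most $C\kappa r^{2/5}r^{-3/5}$. The other points contribute at most
$$Cr^{2/5}\sum_{\sqrt r\le\|x\|\le2r}\|x\|^{4-2d}\big(g(y'-x)+\kappa^{1-q}g(y-x)^q\big)\le C\kappa r^{2/5}\big(r^{(4-d)/2}+r^{4-d}\big).$$
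Here we split the sum at $\|x\|=r/2$ and used $q(d-2)<d$. Altogether,
\begin{equation}\label{renyi}
\int\Big(\frac{d\nu_y}{d\nu_{y'}}\Big)^qd\nu_{y'}\le1+C\kappa r^{-1/10}.
\end{equation}

\emph{Step 4: conclusion.} For an admissible sequence, the law of a trace given the previous ones is a mixture of the $\nu_y$. By convexity, \eqref{renyi} also holds for any two mixtures. Successive conditioning gives
$$\EE_2\big[(d\PP_1/d\PP_2)^q\big]\le(1+C\kappa r^{-1/10})^{T/\kappa}=1+o(1).$$
This implies the convergence in total variation, and H\"older's inequality gives the bound on $\PP_1(A)$.

Finally compare the forest with a sequence of independent excursions from $y$. By~\eqref{count} and $\PP(0\in\cV^t)=e^{-bt}$, the probability that the first $\lfloor1/\kappa\rfloor$ excursions all avoid $0$ tends to $e^{-b}$, uniformly in $y$. This is the last claim.
\end{proof}

\section{General upper and lower bounds}\label{sec.gen}

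We keep the notation $\lambda,u_N,\ell,s_N$ of Section~\ref{sec.ldp}.

\subsection{Escaping through a region of low occupation}

Fix $\alpha\in(0,1)$, and let $r\in[N^\alpha,2N^\alpha)$ be such that $N/r$ is a power of two. We first compare the averages at scale $r$ with macroscopic ones.

\begin{lem}\label{lem.scales}
Let $\varepsilon$ be a negative power of two. For $N$ large and every $S\ge1$, there is a deterministic family $\mathcal X$ of at most $e^S$ finite sets, each of capacity at most $C\varepsilon SN^2/\lambda$, with the following property. With probability at least $1-C(\log N)e^{-S}$, there is $X\in\mathcal X$ such that
\begin{equation}\label{chain}
\lambda+\overline\ell_r(x)\le(1+C\sqrt\varepsilon)\Big(\lambda+\max_{i=1,2,3}\overline\ell_{2^i\varepsilon N}(x)\Big)\quad\text{for all }x\in B(0,\Gamma N)\setminus X.
\end{equation}
The constant $C$ does not depend on $\varepsilon$.
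\end{lem}
\begin{proof}
For $R\in\{r,2r,\dots,\varepsilon N\}$, let $\delta_R=\max(\sqrt{R/N},(\log N)^{-2})$. Call $x$ \emph{$R$-irregular} if
$$\lambda+\overline\ell_R(x)>(1+\delta_R)\big(\lambda+\max(\overline\ell_{2R}(x),\overline\ell_{8R}(x))\big).$$
Since $\sum_R\delta_R\le C\sqrt\varepsilon$ for $N$ large, a point which is irregular at no scale satisfies the inequality in~\eqref{chain}.

Let $\varphi_x=sR^{-2}\Psi((\cdot-x)/R)$, where $s$ is a small constant times $\delta_R$. If $x$ is $R$-irregular, then~\eqref{taylor} and $s\ge1/R$ give
$$\langle V_{\varphi_x},\ell\rangle\ge R^{d-4}\Big(s\big(\overline\ell_R(x)-\overline\ell_{2R}(x)\big)-Cs^2\overline\ell_{8R}(x)\Big)\ge c\,\delta_R^2\lambda R^{d-4}.$$
For points at mutual distances at least $5R$, one has $V_{\sum\varphi_x}=\sum V_{\varphi_x}$. Apply Lemma~\ref{lem.mart} to such sums and take a union bound over the positions, noting that $\delta_R^2R^{d-4}\gg\log N$. For every $m\ge1$, the probability that $B(0,\Gamma N)$ contains $m$ irregular points at such distances is then at most $\exp(-c'm\delta_R^2\lambda R^{d-4})$.

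Put $m_R=\lfloor S/(c'\delta_R^2\lambda R^{d-4})\rfloor$. With probability at least $1-e^{-S}$, the $R$-irregular points of $B(0,\Gamma N)$ are covered by at most $m_R$ balls of radius $5R$ centered in $B(0,\Gamma N)$. Let $\mathcal X$ consist of all the unions of such families of balls over the different scales. Then
$$\log|\mathcal X|\le C\log N\sum_Rm_R\le CS(\log N)^5/r\le S.$$
Since $\delta_R^2\ge R/N$, each $X\in\mathcal X$ has capacity at most $C\sum_Rm_RR^{d-2}\le C(S/\lambda)\sum_RRN\le C\varepsilon SN^2/\lambda$.
\end{proof}

Let $\mathbf P_N$ be the law of a simple random walk started from a uniform point of $K_N$. The average of $g(\cdot-y)$ over $K_N$ is at most $CN^{2-d}$ for every $y$. Hence for any finite set $X$,
\begin{equation}\label{polar}
\mathbf P_N(\text{the walk hits }X)\le CN^{2-d}\,\Capa(X).
\end{equation}

\begin{prop}\label{prop.escape}
Suppose that events $A_N$ satisfy $\limsup s_N^{-1}\log\PP(A_N)>-J(u,v)$. Then there are $c,C>0$ and, for infinitely many $N$, deterministic sets $Z_N\subset B(0,\Gamma N)$ such that
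\begin{align}
&\mathbf P_N\big(\text{the walk stays in $Z_N$ until it leaves }B(0,\Gamma N)\big)\ge c,\label{esc1}\\
&\PP\big(A_N,\ \overline\ell_r\le v\lambda\text{ on }Z_N\big)\ge e^{-Cs_N}.\label{esc2}
\end{align}
\end{prop}
\begin{proof}
Call $-j$ the upper limit in the hypothesis. By exponential tightness and a finite covering argument, there is a measure $\rho$ such that $\limsup s_N^{-1}\log\PP(A_N,\rho_N\in U)=-j$ for every neighborhood $U$ of $\rho$. By Proposition~\ref{prop.upper}, $I_u(\rho)\le j<J(u,v)$.

Write $\rho=u+Ga$, and let $\rho^+=u+G(a_+)$. This function is superharmonic and at least $\rho$, so $I_u(\rho^+)\le I_u(\rho)<J(u,v)$. By~\eqref{defJ}, there is $\delta>0$ such that $\rho^+\le v-4\delta$ on a fraction at least $\delta$ of $K$.

Let $\varepsilon$ be a small negative power of two, and $h=\rho^+*\chi_\varepsilon$. Then $h$ is smooth and superharmonic, and $\rho*\chi_{\varepsilon'}\le h\le\rho^+$ for all $\varepsilon'\ge\varepsilon$. Define
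$$Z_N'=\{x\in B(0,\Gamma N):h(x/N)\le v-2\delta\}.$$
For $N$ large, a fraction at least $\delta/2$ of the points of $K_N$ satisfy $h(x/N)<v-3\delta$. On $B(0,\Gamma N)$ one has $(P-1)h(\cdot/N)\le O(N^{-3})$, and the mean exit time from this ball is $O(N^2)$. By optional stopping, the walk from such a point leaves $Z'_N$ before it leaves the ball with probability at most $(v-3\delta+o(1))/(v-2\delta)$. So $Z'_N$ satisfies~\eqref{esc1}, with a constant independent of $\varepsilon$.

Choose $U$ so that $|(\rho'-\rho)*\chi_{2^i\varepsilon}|\le\delta$ on $B(0,\Gamma)$, for all $\rho'\in U$ and $i=1,2,3$. When $\rho_N\in U$, the maximum in~\eqref{chain} is at most $(v-\delta)\lambda$ on $Z_N'$. Apply Lemma~\ref{lem.scales} with $S=(j+2)s_N$. For infinitely many $N$, some deterministic $X\in\mathcal X$ is such that $A_N$, $\{\rho_N\in U\}$ and~\eqref{chain} hold together with probability at least $e^{-2S}$. Let $Z_N=Z_N'\setminus X$. If $\varepsilon$ is small enough, \eqref{esc2} follows from~\eqref{chain}, and~\eqref{esc1} follows from~\eqref{polar}, since $\Capa(X)\le C\varepsilon(j+2)N^{d-2}$.
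\end{proof}

\subsection{Raising the occupation field}

Call a regular profile $\rho=u+Ga$ \emph{$v$-high} if $a\ge0$ and $\rho>v$ on $K$. The associated law $\QQ_N$ is then tilted upwards.

\begin{lem}\label{lem.high}
Let $\rho$ be $v$-high, $r=N^{19/20}$ and $z\in K_N$. Under $\QQ_N$, on an enlarged probability space, there is an admissible sequence around $z$ whose first $\lceil v\lambda/\kappa\rceil$ terms are contained in the forest with probability at least $1-e^{-N^c}$.
\end{lem}
\begin{proof}
Choose $\eta>0$ such that $\rho>v+3\eta$ on $K$. Apply Proposition~\ref{prop.tilt} and~\eqref{conc}, with $R$ a large multiple of $N$ and $y_0=R^{-4}r^d\chi_r(\cdot-z)$. We get
$$\QQ_N\big(\overline\ell_r(z)\le(v+2\eta)\lambda\big)\le2\exp\big(-cN^{d-4}(r/N)^{2d}\big)\le2\exp(-c\sqrt N).$$
By Lemma~\ref{lem.clock}, the forest makes at least $\lceil v\lambda/\kappa\rceil$ excursions with the required probability. As $\beta\ge0$, each $\mu_x$ stochastically dominates $\mu$. So the tilted excursions can be successively pruned into untilted ones with the same starting points, and these form an admissible sequence.
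\end{proof}

The next lemma shows that one tree can imitate $j$ trees at a cost linear in $j$. For an integer $R$, let $\iota_R$ be the average of the equilibrium measures of the balls $B(0,R')$ over the integers $R'\in[3R,4R]$. This is a $2R$-source. It is bounded by $CR^{-2}$ and supported in $H=\{x:3R-1\le\|x\|\le4R\}$. In the associated forest at level $t$, the number of trees which hit $B(0,R)$ is Poisson, with mean $tm_R$ say. The sets that they visit in $B(0,R)$ are independent, with a common law $\pi$. We denote by $*$ the convolution of measures on sets for the union operation.

\begin{lem}\label{lem.glue}
There are constants depending only on $d$ and $\mu$ such that, for $R$ large, $cR^{d-4}\le m_R\le CR^{d-4}$, and for all $j\ge1$ and every increasing collection $A$ of subsets of $B(0,R)$,
$$\PP(\cR\cap B(0,R)\in A)\ge c^jR^{-4}\,\pi^{*j}(A).$$
\end{lem}
\begin{proof}
Let now $\tau_x$ be the law of the set visited in $B(0,R)$ by a tree from $x$, restricted to nonempty sets, and let $p(x)$ be its mass. By~\cite{Zhu16}, see also~\cite[Corollary 2.3]{Sch}, $p(x)\le CR^{-2}$ for $\|x\|\ge2R-1$. This gives the upper bound on $m_R$. The lower bound follows from~\eqref{conc}, since $e^{-m_R}$ is the probability that the forest at level one misses $B(0,R)$.

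For $x\notin B(0,R)$, the events that exactly one, or exactly two, children have descendants in $B(0,R)$ give the inequality of measures
$$\tau_x\ge f'(1-Pp(x))\,(P\tau)_x+\tfrac12f''(1-Pp(x))\,(P\tau)_x*(P\tau)_x.$$
Outside $B(0,2R)$, the first coefficient is at least $1-CR^{-2}$ and the second is at least $c$. Let $y$ be within distance one of $H$, and $x\in H$. A walk from $y$ is at $x$ at time $R^2$ or $R^2+1$, without having entered $B(0,2R)$, with probability at least $cR^{-d}$. Its Green's function killed in $B(0,2R)$ and truncated at time $R^2$ is at least $cR^{2-d}$ at $x$. Iterating the inequality therefore yields
$$\tau_y\ge cR^{-d}\sum_{x\in H}\tau_x\ge c'R^{2-d}m_R\,\pi\ge c''R^{-2}\pi,\qquad\tau_y\ge cR^{2-d}\sum_{x\in H}(P\tau)_x*(P\tau)_x.$$
By induction, $\tau_y\ge c^jR^{-2}\pi^{*j}$ for all $j\ge1$ and all such $y$, with a smaller $c$. Finally, by Kolmogorov's estimate, a tree from the origin has a vertex of generation $R^2$ in $H$ with probability at least $cR^{-2}$. We apply the last bound to its descendants.
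\end{proof}

\begin{prop}\label{prop.lower}
Let $v>0$. Let $A_N$ be increasing collections of sets, depending only on the sites of $B(0,CN)$. Suppose that for every $v$-high profile, the occupied set belongs to $A_N$ with $\QQ_N$-probability at least $e^{-o(s_N)}$. Then
$$\liminf s_N^{-1}\log\PP(\cR\in A_N)\ge-J(0,v),$$
and if $u>0$, then $\liminf s_N^{-1}\log\PP(\cI^{u_N}\in A_N)\ge-J(u,v)$.
\end{prop}
\begin{proof}
The second claim follows from Proposition~\ref{prop.tilt} and the second part of Lemma~\ref{lem.approx}.

For the first one, take $\rho$ and $u'$ as in the third part of that lemma, with $\Gamma'$ a large integer. Let $R=\Gamma'N$, and consider the forest with source $\iota_R$ at level $u'\lambda$. The tilt is supported in $B(0,R)$, so it does not change the law of the number of trees hitting this ball. Thus this number exceeds $j_0=3u'\lambda m_R$ with $\QQ_N$-probability at most $e^{-cs_N}$. By Proposition~\ref{prop.tilt}, with $\PP$-probability at least $e^{-(I_{u'}(\rho)+o(1))s_N}$, the occupied set is in $A_N$ and at most $j_0$ trees hit $B(0,R)$. So $\pi^{*j}(A_N)$ satisfies the same lower bound for some $1\le j\le j_0$. Since $j_0\le C\varepsilon s_N$, with $C$ depending only on $d$ and $\mu$, Lemma~\ref{lem.glue} gives the result upon letting $\varepsilon\to0$.
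\end{proof}

\section{Proof of Theorem~\ref{thm.cover}}\label{sec.cover}

In this section $\lambda=\log N$. In the first part of the theorem $u_N$ is constant, so that $u_N/\lambda\to u=0$. In the other two parts $u_N=\gamma b^{-1}\log|K_N|$ and $u=\gamma d/b$. In all cases we have to estimate $\PP(K_N\subset\cI^{u_N})$. By homogeneity, the constants in the first two parts both equal $J(u,4/b)$.

\subsection{Lower bounds}

Let $v>4/b$, and let $\rho$ be $v$-high. By Lemma~\ref{lem.high} and the last claim of Proposition~\ref{prop.compare}, a point of $K_N$ is vacant with $\QQ_N$-probability at most
$$\big(1-(b+o(1))\kappa\big)^{v\lambda/\kappa}+e^{-N^c}\le N^{-4}.$$
Under $\QQ_N$ the trees still form a Poisson process. By the Harris inequality~\cite[Theorem 20.4]{LP}, $K_N$ is covered with $\QQ_N$-probability at least $\exp(-CN^{d-4})=e^{-o(s_N)}$. Apply Proposition~\ref{prop.lower} and let $v\downarrow4/b$. This gives the lower bound in the second part, and the one for $\cR$ in the first part. The bound for $\cI^u$ follows by~\eqref{onetree}. In the third part, the Harris inequality directly gives the lower bound $(1-|K_N|^{-\gamma})^{|K_N|}$.

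\subsection{Upper bounds}

Let $r\asymp N^\alpha$ be as in Section~\ref{sec.gen}, and fix $v,\eta>0$. We claim that for $N$ large, every deterministic $Z\subset K_N$ with $|Z|\ge cN^d$ satisfies
\begin{equation}\label{coverlow}
\PP\big(Z\subset\cI^{u_N},\ \overline\ell_r\le v\lambda\text{ on }Z\big)\le\exp\big(-c'N^{d-\alpha d-b(v+2\eta)}\big).
\end{equation}
Let $n=\lfloor(v+\eta)\lambda/\kappa\rfloor$. For $z\in Z$, let $A_z$ be the event that one of the first $n$ excursions around $z$ visits $z$, or $W_n\le v\lambda$. If $z$ is covered and $\overline\ell_r(z)\le v\lambda$, then $A_z$ holds: the first alternative applies if the forest makes at most $n$ excursions, and the second one otherwise. By Proposition~\ref{prop.compare} and Lemma~\ref{lem.clock}, $A_z$ has probability at most $1-N^{-b(v+2\eta)}$ for every admissible sequence. As $Z$ contains $c'(N/r)^d$ points at mutual distances at least $5r$, Lemma~\ref{lem.product} proves~\eqref{coverlow}.

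For the first two parts, let $v<4/b$, and choose $\alpha,\eta$ with $\alpha d+b(v+2\eta)<4$. Suppose that $\limsup s_N^{-1}\log\PP(K_N\subset\cI^{u_N})>-J(u,v)$, and take the sets $Z_N$ given by Proposition~\ref{prop.escape}. By~\eqref{esc1}, $|Z_N\cap K_N|\ge c|K_N|$. But then~\eqref{esc2} contradicts~\eqref{coverlow}. Letting $v\uparrow4/b$ gives the upper bounds for the interlacement, and the one for $\cR$ follows by~\eqref{onetree}.

For the third part, let $0<\theta<d(1-\gamma)$ and $S=N^{d(1-\gamma)-\theta}$, so that $S\le N^{d-4}$. Choose $v>u$, $\alpha$ and $\eta$ such that $\alpha d+b(v+2\eta)<\gamma d+\theta/2$. Apply Lemma~\ref{lem.scales} with $\varepsilon$ small. By~\eqref{polar}, every $X\in\mathcal X$ contains at most half of $K_N$. By~\eqref{conc}, outside an event of probability $e^{-cs_N}$, \eqref{chain} implies $\overline\ell_r\le v\lambda$ on $K_N\setminus X$. A union bound over $\mathcal X$ and~\eqref{coverlow} give
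$$\PP(K_N\subset\cI^{u_N})\le e^{-cs_N}+C(\log N)e^{-S}+\exp\big(S-c'SN^{\theta/2}\big)\le e^{-S/2}$$
for $N$ large. As $\theta$ can be arbitrarily small, the theorem is proved. \qed

\section{Proof of Theorem~\ref{thm.disc}}\label{sec.disc}

In this section $\lambda=1$.

\subsection{The thresholds}

Clearly $u_*\le u_{**}$, and $u_{**}<\infty$ follows from the stretched exponential bound of~\cite[Proposition 5.4]{Sch}. If $t<t'<\overline u$, then almost surely $(\cV^t,\cV^{t'})$ is $2^k$-good at $0$ for all large $k$. The large components of $\cV^{t'}$ at consecutive scales are then connected in $\cV^t$, which percolates. Hence $\overline u\le u_*$.

To prove $\overline u>0$, it is enough to find $v>0$ such that, outside an event of negligible probability,
\begin{equation}\label{giant}
\cV^v\cap\Lambda(0,L)\text{ has a component with at least }(1-6^{-d})|\Lambda(0,L)|\text{ points}.
\end{equation}
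Indeed, if~\eqref{giant} holds at the scales $L$ and $2L$, then all the pairs $(\cV^t,\cV^{t'})$ with $t<t'\le v$ are $L$-good at $0$, with $\delta=1$.

We use~\cite[Proposition 5.5]{Sch}, which implies the following. For some $u_0>0$, all $t<u_0$ and any two-dimensional coordinate plane, the $*$-connected component of a given point in the restriction of $\cI^t$ to that plane has diameter at least $k$ with probability at most $Ce^{-k^c}$. Let $p(t)$ be the probability that, in some coordinate plane through $0$, the origin is not in an infinite vacant component. On this event $0$ is occupied or surrounded by an occupied $*$-circuit. So the above bound shows that $p(t)\to0$ as $t\to0$.

Let $r=\lfloor\sqrt L\rfloor$ and $k=\lfloor r^{1/(6d)}\rfloor$. Call $z$ \emph{free} if, in each coordinate plane through $z$, a vacant path joins $z$ to $\ell_\infty$-distance $k$. Let $n=\lfloor3v/\kappa\rfloor$. Let $A_z$ be the event that $W_n\le2v$, or that $z$ is not free in the complement of the first $n$ traces around $z$. If $z$ is not free in $\cV^v$ and $\overline\ell^{\,v}_r(z)\le2v$, then $A_z$ holds. By~\eqref{count}, Lemma~\ref{lem.clock} and Proposition~\ref{prop.compare}, $A_z$ has probability at most $p(4v)+o(1)$ for every admissible sequence.

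Split $\Lambda(0,L-k)$ into residue classes modulo $5r$. Each class has $m\asymp L^{d/2}$ points. Given $\varepsilon>0$, Lemma~\ref{lem.product} bounds the probability that $A_z$ holds at $\varepsilon m$ of them by $2^m(p(4v)+o(1))^{\varepsilon m}$, which is at most $e^{-m}$ for $v$ small. Using also~\eqref{conc}, outside an event of negligible probability, a fraction at least $1-\varepsilon$ of $\Lambda(0,L-k)$ is free. We may assume as well that no coordinate plane contains an occupied $*$-connected subset of $\Lambda(0,L)$ of diameter $k/2$ or more. By planar duality, two free points of $\Lambda(0,L-k)$ on a line parallel to an axis are then connected in $\cV^v\cap\Lambda(0,L)$.

Take two independent uniform points of $\Lambda(0,L-k)$, and pass from one to the other by changing one coordinate at a time. The $d+1$ points so obtained are uniform, so they are all free with probability at least $1-(d+1)\varepsilon$. Some component thus contains this fraction of $\Lambda(0,L-k)$. For $\varepsilon$ small this is~\eqref{giant}.

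\subsection{Lower bounds on the disconnection probability}

Let $v>u_{**}$, $r=N^{19/20}$ and $L=\lfloor r^{1/(6d)}\rfloor$. Consider the event that $z$ is connected to distance $L$ in the complement of the first $\lceil v/\kappa\rceil$ traces around $z$. For the untilted forest it has negligible probability, by~\eqref{count} at a level in $(u_{**},v)$. By Proposition~\ref{prop.compare}, the same holds for every admissible sequence.

If $\rho$ is $v$-high, Lemma~\ref{lem.high} and a union bound now show that, with $\QQ_N$-probability tending to one, no point of $K_N$ is connected to distance $L$ in the vacant set. The occupied set then belongs to $\mathcal D_N$. Proposition~\ref{prop.lower}, with $v\downarrow u_{**}$, gives the two bounds involving $u_{**}$.

\subsection{Upper bounds on the disconnection probability}

Take $u_N=u$ for the interlacement. For the single tree, take $u_N=1/N$ and $u=0$. By~\eqref{onetree} and the continuity of $J(u,\cdot)$, it suffices to show that for every $0<v<\overline u$,
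\begin{equation}\label{goal}
\limsup_{N\to\infty}N^{4-d}\log\PP(\cI^{u_N}\in\mathcal D_N)\le-J(u,v).
\end{equation}
Choose $\eta>0$ with $T=v+20\eta<\overline u$, and take the corresponding $\delta$ in the definition of $\overline u$. Let $r$ be as in Section~\ref{sec.gen}, with $\alpha=1/d$, and let $L=\lfloor r^{1/(6d)}\rfloor$.

Denote by $U_n$ the complement of the union of the first $n$ traces around $z$. Call $z$ \emph{exceptional} if one of the following holds:
\begin{enumerate}
\item[(a)] $|W_n-\kappa n|>\eta$ for some $n\le T/\kappa$;
\item[(b)] $(U_n,U_{n'})$ is not $L$-good at $z$, for some $n,n'$ with $\kappa n\le v+\eta$ and $9\eta\le\kappa(n'-n)\le15\eta$.
\end{enumerate}
This event has negligible probability, uniformly over admissible sequences. For (a) this is Lemma~\ref{lem.clock}. For (b), by Proposition~\ref{prop.compare} it suffices to consider the forest, with a source so distant that the error in Lemma~\ref{lem.forest} is negligible. By~\eqref{count}, we may assume that $|\kappa n(t)-t|\le\eta$ for $t=T$ and for all the multiples $t\le T$ of $\eta$. Given $n,n'$ as in (b), choose such a multiple $t\in[\kappa n+\eta,\kappa n+2\eta]$. Then $n\le n(t)\le n(t+\eta)\le n'\le n(T)$. So on $\Lambda(z,4L)$,
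$$U_n\supset\cV^t\supset\cV^{t+\eta}\supset U_{n'}\supset\cV^T.$$
Hence $(U_n,U_{n'})$ is $L$-good at $z$ as soon as $(\cV^t,\cV^{t+\eta})$ and $(\cV^t,\cV^T)$ are. Finitely many pairs of levels are involved, and the definition of $\overline u$ applies to each of them.

By Lemma~\ref{lem.product} and a union bound, for $N$ large and all $m\ge1$, the probability that $B(0,(\Gamma+1)N)$ contains $m$ exceptional points at mutual distances at least $5r$ is at most $e^{-m}$. Let $\mathcal E$ be the set of exceptional points in this ball. A ball of radius $5r$ has capacity at most $Cr^{d-2}\le C'N$. Thus for every $c>0$ there is $c'>0$ such that, for $N$ large,
\begin{equation}\label{capE}
\PP\big(\Capa(\mathcal E)\ge cN^{d-2}\big)\le\exp(-c'N^{d-3}).
\end{equation}

Suppose now that~\eqref{goal} fails. Apply Proposition~\ref{prop.escape} with $\Gamma+1$ in place of $\Gamma$, to obtain sets $Z_N$. Let $\ell'$ be the occupation field of the trees with labels in $(u_N,u_N+12\eta]$. It is independent of $\ell$, and by~\eqref{conc}, with probability tending to one, $11\eta\le\overline{\ell'}_r\le13\eta$ on $Z_N$. So by~\eqref{esc2} the event
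$$F_N=\big\{\cI^{u_N}\in\mathcal D_N\big\}\cap\big\{\overline\ell_r\le v\text{ and }11\eta\le\overline{\ell'}_r\le13\eta\text{ on }Z_N\big\}$$
has probability at least $\frac12\exp(-CN^{d-4})$, for infinitely many $N$.

Work on $F_N$, and let $z\in Z_N\setminus\mathcal E$. Since (a) fails, the numbers of excursions $n=n(u_N)$ and $n'=n(u_N+12\eta)$ satisfy the constraints in (b). Since (b) fails, the pair $(\cV^{u_N},\cV^{u_N+12\eta})$ is $L$-good at $z$. If this pair is good at two neighboring sites, the large components that it provides around them are connected in $\cV^{u_N}$. Consequently, a path in $Z_N\setminus\mathcal E$ from a point $x$ with $\Lambda(x,L)\subset K_N$ to $\partial B(0,(\Gamma+1)N)$ would produce a vacant path from $K_N$ to the complement of $B(0,\Gamma N)$. As $\cI^{u_N}\in\mathcal D_N$, there is no such path.

Under $\mathbf P_N$, the starting point $x$ satisfies $\Lambda(x,L)\subset K_N$ with probability tending to one. So on $F_N$, \eqref{esc1} forces the walk to hit $\mathcal E$ with $\mathbf P_N$-probability bounded away from zero. By~\eqref{polar}, $\Capa(\mathcal E)\ge cN^{d-2}$ on $F_N$. This contradicts~\eqref{capE} and proves~\eqref{goal}. \qed

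\end{document}
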